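\documentclass[smallextended,envcountsect,envcountsame]{svjour3}
\usepackage{amsmath,amssymb}
\newtheorem{proc}[theorem]{Procedure}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\F}{\mathbb F}
\smartqed

\begin{document}
\title{Isomorphism for $S_d$-graphs and $T$-graphs with Quasipolynomial Dependence on the Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y showed that isomorphism of $n$-vertex $S_d$-graphs can be tested in time $d!^{O(d)}n^5$. Fixed-parameter tractability was later extended to all chordal graphs of leafage at most $d$. We prove that isomorphism and canonization of these graphs reduce, in time $n^{O(1)}$ independent of $d$, to isomorphism and canonization of strings of length $d^{O(1)}$. Both problems can therefore be solved deterministically in time $2^{\polylog d}n^{O(1)}$. With a recently announced algorithm for strings, isomorphism takes time $d^{O(\log d)}n^{O(1)}$. The same holds for chordal graphs of asteroidal number at most $d$. Conversely, the problem contains isomorphism of arbitrary $d$-vertex graphs. The main tool is a polynomial-time reduction that canonizes any number of cosets in a permutation group with orbits of size at most $d$.
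\keywords{chordal graph; leafage; isomorphism testing; canonization; parameterized complexity}
\end{abstract}

\section{Introduction}

Our graphs are finite and simple. They may carry vertex colors, which isomorphisms must preserve. The \emph{graph isomorphism problem} asks whether two given graphs are isomorphic. \emph{Canonization} is the stronger task of relabeling a graph by $[n]=\{1,\dots,n\}$ so that isomorphic inputs give equal outputs.

Group-theoretic algorithms for these tasks work with strings. In \emph{string isomorphism} we get a group $H\le\Sym(k)$ and sets $x,y\subseteq[k]$, and we must find the coset $\{h\in H:x^h=y\}$. In \emph{string canonization} we must select a representative depending only on $H$ and the orbit of $x$, and find the coset mapping it to $x$. Babai solved both problems in time $2^{\polylog k}$~\cite{Bab16,Bab19}. For string isomorphism, Helfgott's analysis gives $2^{O(\log^3k)}$~\cite{Hel}, and a preprint of Hajiaghayi and JafariRaviz gives $2^{O(\log^2k)}$~\cite[Theorem~1.3]{HJ}.

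For a tree $T$, a \emph{$T$-graph} is an intersection graph of subtrees of a subdivision of $T$. The \emph{chordal} graphs are the graphs that are $T$-graphs for some $T$, and the least number of leaves of such a tree is the \emph{leafage}. The star with $d$ rays is denoted by $S_d$. An independent set $A$ of a graph $X$ is \emph{asteroidal} if, for each $a\in A$, the set $A\setminus\{a\}$ lies in one component of $X-N[a]$. The largest size of such a set is the \emph{asteroidal number}.

The main theorem of A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH} is that $S_d$-graph isomorphism is in \textbf{FPT}; their algorithm takes time $d!^{O(d)}n^5$. The same authors~\cite{AH2}, and independently Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ}, obtained \textbf{FPT}-time algorithms for leafage $d$. The parameter dependence in~\cite{ANPZ} is polynomial in $(d2^d)!$. For the closely related hypergraphs with color classes of size $d$ and input length $n$, there are algorithms running in time $2^{O(d)}n^{O(1)}$~\cite{ADKT,SW} and $n^{\polylog d}$~\cite{Neu}. Wiebking~\cite{Wie} canonizes $m$ cosets on $k$ points in time $(k+m)^{\polylog k}$.

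In these bounds, the dependence on the parameter is either at least exponential or sits in the exponent of the input size. We avoid both. Chordal graphs of leafage $d$ can be canonized in polynomial time with an oracle for strings of length $d^{O(1)}$, and hence in time $2^{\polylog d}n^{O(1)}$. Any future improvement for strings carries over.

We take from~\cite{AH} the idea of permuting attachment sets in place of clique vertices. The treatment of cosets as objects follows Babai and Luks~\cite{BL} and Schweitzer and Wiebking~\cite{SW}. Our rank argument adapts the classical lower bounds for orthogonal arrays and designs~\cite{Rao,RW}. The proof depends on the classification of finite simple groups through the results that we cite.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prel} introduces a parameter bounded by both leafage and asteroidal number, and collects the tools.
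\item Section~\ref{sec:dense} treats the easier case of cosets indexed by a set on which the group acts in a known way (Theorem~\ref{thm:dense}).
\item Section~\ref{sec:sparse} reduces arbitrary sets of cosets to that case (Theorem~\ref{thm:sets}).
\item Section~\ref{sec:main} derives the main result on chordal graphs (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\end{itemize}

\section{$S_d$-graphs, $T$-graphs and permutation groups}\label{sec:prel}

We assume $d\ge2$ throughout. The \emph{attachment} of a vertex $z$ in a clique $C\not\ni z$ is $N(z)\cap C$. The \emph{attachment width} of a graph is the largest number of pairwise incomparable attachments in one clique.

\begin{proposition}\label{prop:width}
A chordal graph of leafage at most $d$, or of asteroidal number at most $d$, has attachment width at most $d$.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_w$, $w\ge2$, have incomparable attachments in $C$. Root a representing tree at a node common to the subtrees of $C$. Let $t_i$ be the node of the subtree of $z_i$ nearest to the root. The attachment of $z_i$ consists of the vertices of $C$ whose subtrees contain $t_i$. So no two of the $t_i$ lie on one path from the root, and the tree has at least $w$ leaves.

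An edge $z_iz_j$ would create an induced $4$-cycle. Moreover, every $z_j$ with $j\ne i$ has a neighbor in the clique $C\setminus N(z_i)$. Hence the $z_i$ form an asteroidal set.\qed
\end{proof}

A variant of the standard hardness reduction shows what one can hope for.

\begin{proposition}\label{prop:lower}
Isomorphism of $d$-vertex graphs reduces in polynomial time to isomorphism of $S_d$-graphs with $O(d^2)$ vertices.
\end{proposition}
\begin{proof}
Take the vertex--edge incidence graph, and make a clique of the edges together with $d+1$ new vertices. This is an $S_d$-graph with the original vertices at the leaves. They are exactly the vertices of degree below $d$, so the original graph can be recovered.\qed
\end{proof}

\subsection{Tools for permutation groups}

Groups act on the right, cosets are right cosets, and $G_{(J)}$ is the pointwise stabilizer of $J$. Subgroups and cosets have unique encodings computable in polynomial time; see~\cite{SW}. All choices below are made deterministically from these encodings.

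\begin{proposition}\label{prop:tools}
The following facts are known.
\begin{itemize}
\item[a)] Orders, membership, blocks, point stabilizers, kernels and preimages of actions, and subgroups of polynomial index given by a membership test are computable in polynomial time. In quotients of permutation groups, so are chief series through given normal subgroups, socles and their simple factors, centralizers of normal subgroups, and intersections with normal subgroups~\cite{FHL,KL}. The homogeneous components of a completely reducible $\F_p$-module are computable in time polynomial in $p$ and the input length~\cite{Ron}.
\item[b)] There is a constant $c$ with the following property~\cite{Kan}. Given a simple group $F\le\Sym(d)$ of order above $d^c$, one can find in polynomial time an isomorphism either with $\Alt(b)$, $b\le d$, or with a classical simple group. In the latter case one also finds its natural module $V$, where $|V|\le d^c$, and its form.
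\item[c)] A simple group $F\le\Sym(d)$ has $|\Out(F)|\le d^{O(1)}$~\cite[Ch.~5]{KlL}. Every finite $6$-transitive group is alternating or symmetric~\cite[Ch.~7]{DM}.
\end{itemize}
\end{proposition}

By (b), every simple $F\le\Sym(d)$ has a nontrivial conjugacy class of size $d^{O(1)}$, which we call a \emph{small class}. In $\Alt(b)$ take the $3$-cycles. In a classical group take a long root element $x$; as $x-1$ has rank at most $2$, it has at most $|V|^4$ conjugates.

A permutation group is \emph{$d$-narrow} if all its orbits have size at most $d$. Such a group has a normal series whose factors embed in $\Sym(d)$. So each chief factor is a product of at most $d$ isomorphic simple groups. Each simple section $N/M$ can be represented on at most $d$ points: if $N_1$ is the first term of a stabilizer chain of $N$ with $N_1M\ne N$, then $[N:N_1M]\le d$.

\subsection{Canonizers}

A map $\lambda$ from a $G$-set to cosets of subgroups of $G$ is \emph{equivariant} if $\lambda(x^g)=\lambda(x)g$. It is a \emph{canonizer} if, in addition, $\lambda(x)g=\lambda(x)$ implies $x^g=x$. Then the \emph{canonical form} $x_0=x^{g^{-1}}$, where $g\in\lambda(x)$, depends only on the orbit of $x$, and $\lambda(x)=\{g:x_0^g=x\}$.

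Our \emph{oracle} evaluates, for every $H\le\Sym(k)$, some fixed canonizer on the subsets of $[k]$. An algorithm is \emph{efficient} if it is deterministic, runs in time polynomial in $d$ and the input length, and calls the oracle only with $k\le d^{O(1)}$.

A \emph{mark} of $G$ is a pair $(c,Kg)$, where $c$ is a color, $K\le G$ and $g\in G$. The group acts on marks by right multiplication. We use three standard rules~\cite{BL,SW}, each immediate from the definitions.
\begin{itemize}
\item[(R1)] Let $\mu$ be equivariant, $\mu(x)=Lg$, and let $\lambda_L$ be a canonizer for $L$. Then $x\mapsto\lambda_L(x^{g^{-1}})g$ is a canonizer for $G$. In particular, a tuple can be canonized entry by entry, with a decreasing group.
\item[(R2)] Let each $x$ have a nonempty set $P(x)$ with $P(x^g)=P(x)^g$, and let $\lambda$ canonize the pairs $(x,p)$, $p\in P(x)$. Take those $p$ that give the least canonical form. The union of their cosets $\lambda(x,p)$ is a coset, and it defines a canonizer for $x$.
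\item[(R3)] Let $x_1,\dots,x_r$ be canonized by $\lambda$, and let $c_i$ be the rank of the canonical form of $x_i$ among the distinct forms that occur. The marks $\hat x_i=(c_i,\lambda(x_i))$ satisfy $\hat x_ig=\hat x_j\iff x_i^g=x_j$. So replacing every $x_i$ by $\hat x_i$ is equivariant and preserves stabilizers.
\end{itemize}

\section{Canonization of cosets with a known action on their indices}\label{sec:dense}

In this section $G\le\Sym(n)$ is $d$-narrow and $L\le G$. We begin with a small number of marks.

\begin{lemma}\label{lem:few}
Sets of $r$ marks of $G$ can be canonized for $L$ in polynomial time, with oracle calls on at most $(rd)^2$ points.
\end{lemma}
\begin{proof}
List the set $E$ as $(c_i,K_ig_i)$, $i\in[r]$, sorted by $(c_i,K_i)$. Let $P\le\Sym(r)$ be the group preserving these pairs. On $[r]\times[n]$ consider the permutation $\gamma=(g_1,\dots,g_r)$ and the groups
\[A=(K_1\times\dots\times K_r)\rtimes P,\qquad B=L\times P,\]
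where $L$ acts identically on the $r$ copies of $[n]$. Let $A\times B$ act coordinatewise on the union of the sets $([r]\times O)^2$ over the orbits $O$ of $G$. Encode $E$ by the graph of $\gamma$, which is a subset of this union.

The pair $(a,b)$ maps this graph to the graph of $a^{-1}\gamma b$. Let $\gamma'$ encode a set $E'$ with the same list $(c_i,K_i)$. Then $a^{-1}\gamma(h,\pi)=\gamma'$ is solvable for $a$ if and only if $K_ig_ih=K_{i^\pi}g'_{i^\pi}$ for all $i$. So the pairs mapping one encoding to the other project onto $\{h\in L:E^h=E'\}$. It therefore suffices to canonize the encoding and project the coset to $L$. By (R1) we do this one set $([r]\times O)^2$ at a time, calling the oracle for the induced group and taking the preimage.\qed
\end{proof}

\subsection{Analyzing an abelian chief factor}

Call a factor $N/M$ of a normal series of a group $H$ \emph{thin} if $M=N_1\cap\dots\cap N_s$, where $2^s\le d$, the $N_i$ have index $d^{O(1)}$ in $N$, and $H$ permutes them by conjugation. Factors of order $d^{O(1)}$ are thin. A normal series is \emph{tame} if each factor is thin or is a nonabelian chief factor.

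\begin{lemma}\label{lem:linear}
Let $W$ be an abelian chief factor of $G$, viewed as an $\F_p$-space, and let $H=G/C_G(W)$. In polynomial time one can find either
\begin{itemize}
\item[a)] a decomposition $W=W_1\oplus\dots\oplus W_k$, $k\ge2$, into the homogeneous components of a normal subgroup of $H$, or
\item[b)] a tame series from $H$ to $1$.
\end{itemize}
Moreover, either $|H|\le d|W|$, or some nonzero vector has an $H$-orbit of size at most $d^{O(1)}|W|^{1/2}$.
\end{lemma}
\begin{proof}
Recall that $p\le d$ and $\dim W\le d$. For an abelian normal subgroup $Z$ of $H$ put $C=C_H(Z)$. Among the minimal normal subgroups of $H/Z$ lying in $C/Z$, let $A/Z$ be the product of the abelian ones. Let $B/Z=F_1\times\dots\times F_s$, with $F_i$ simple, be the product of the others. Start with $Z=1$ and replace $Z$ by the center of $A$ until the two coincide. Then $Z$ is also the center of $AB$. The normal subgroup $C_H(AB)/Z$ thus contains no minimal normal subgroup of $H/Z$, so
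\begin{equation}\label{eq:self}C_H(AB)=Z.\end{equation}

If $W$ is not homogeneous for $Z$ or for $B$, we have (a). The union of the $W_i$ is then invariant and has at most $d|W|^{1/2}$ elements. So assume that $W$ is homogeneous for both. Then $\F=\F_p[Z]$ is a field, $Z$ is cyclic, and $C$ acts $\F$-linearly. Let $D$ be the centralizer of $AB/Z$ in $C$. We have four bounds.
\begin{itemize}
\item $[H:C]\le d$, since $H/C$ acts faithfully on the field $\F$.
\item $|A/Z|\le d^2$. Each $a\in A$ is an eigenvector of the conjugation action of $A$ on $\mathrm{End}_\F(W)$, with character $x\mapsto[a,x]$. Distinct cosets of $Z$ give distinct characters, so their representatives are linearly independent.
\item $2^s\le d$. The group $B$ is a central product of $Z$ and $s$ quasisimple groups. An irreducible $B$-submodule of $W$ is faithful. Over its endomorphism field it is a tensor product of $s$ modules of dimension at least $2$.
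\item $|D/Z|\le d^2$. By~\eqref{eq:self}, commutation embeds $D/Z$ into the group $\mathrm{Hom}(AB/Z,Z)=\mathrm{Hom}(A/Z,Z)$.
\end{itemize}

Let $C_1\le C$ be the centralizer of $A/Z$. Let $C_2\le C_1$ be the subgroup normalizing every $F_i$, and $C_3\le C_2$ the subgroup inducing inner automorphisms on every $F_i$. Consider the normal series
\[H\ge C\ge C_1\ge C_2\ge C_3\ge D\ge Z\ge1.\]
The factor $C_2/C_3$ is thin by Proposition~\ref{prop:tools}(c). Refine all other factors into chief factors. We claim that the abelian ones have order at most $d^2$, which gives (b).

This is clear within $H/C$, $D/Z$ and the cyclic group $Z$. There are none within $C_3/D\cong B/Z$. Within $C_1/C_2\le\Sym(s)$, Sylow subgroups have order at most $2^s$. A chief factor within $C/C_1$ is isomorphic to a chief factor of the irreducible group induced by $H$ on some minimal normal subgroup $Y\le A/Z$ of $H/Z$. If abelian, it is an abelian quotient of a completely reducible subgroup of $\mathrm{GL}(Y)$. Such quotients have order below $|Y|$ by Aschbacher and Guralnick~\cite[Theorem~3]{AG}. This proves the claim.

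It remains to prove the last assertion. If $AB=Z$, then $C=Z$ by~\eqref{eq:self}, and $|H|\le d|W|$. Otherwise choose noncommuting $x,y\in AB$ such that $xZ$ and $yZ$ have $d^{O(1)}$ conjugates in $H/Z$. Take them in $A$ if $A\ne Z$, and above a small class of $F_1$ otherwise. If $x$ is $C$-conjugate to $\zeta x$ with $\zeta\in Z$, then $\det_\F\zeta=1$, which leaves at most $d$ values of $\zeta$. The same holds for $y$, so the pair $(x,y)$ has $d^{O(1)}$ conjugates in $H$.

The ring generated by $x$ and $y$ is finite and noncommutative. By Wedderburn's theorem it contains a nonzero singular map $z$. One of $\ker z$ and $\mathrm{im}\,z$ is a nonzero subspace of size at most $|W|^{1/2}$, and it has $d^{O(1)}$ images under $H$.\qed
\end{proof}

\begin{corollary}\label{cor:sub}
There is a constant $c_0$ such that, if $L$ induces a primitive group $\bar L$ on $m>d^{c_0}$ points, then either $|\bar L|\le m^3$, or the stabilizer of a point has an orbit of size at most $m^{3/4}$ on the other points.
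\end{corollary}
\begin{proof}
Let $W$ be a minimal normal subgroup of $\bar L$. If $W$ is abelian, then $\bar L=W\rtimes H$ is an affine group, and Lemma~\ref{lem:linear} applies. Otherwise, the conjugates of a small class of a simple factor of $W$ form a normal subset $R\not\ni1$ of size $d^{O(1)}$. For a point $i$, the set $i^R$ is invariant under the stabilizer of $i$. It is not $\{i\}$, since $R$ would then fix every point.\qed
\end{proof}

\subsection{Canonizing an indexed family}

Suppose that an action of $L$ on $I=[m]$ is given. Then $L$ acts on the families $x=(x_i)_{i\in I}$ of marks of $G$ by $(x^h)_{i^h}=x_ih$.

\begin{theorem}\label{thm:dense}
Such families can be canonized for $L$ efficiently.
\end{theorem}
\begin{proof}
We recurse on $m$. Note that a subfamily $(x_i)_{i\in\Delta}$, where $\Delta$ has at most $m$ images under $L$, can be canonized by one recursive call of size $|\Delta|$. Indeed, (R1) first moves $\Delta$ to its least image. We apply the first case that fits.
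\begin{enumerate}
\item If $m\le d^{c_0}$, replace the pairs $(i,x_i)$ by marks, using (R1), (R3) and Lemma~\ref{lem:few}. Apply Lemma~\ref{lem:few} to the resulting set.
\item If $L$ is intransitive, process its orbits in order by (R1).
\item If there is a system of $b$ blocks, $1<b<m$, canonize the subfamily of each block and replace it by a mark. Recurse on this family of $b$ marks.
\item If $L$ induces at most $m^3$ permutations, apply (R2) to the cosets of the kernel. For the kernel, $x$ is just a tuple of marks.
\item Otherwise Corollary~\ref{cor:sub} gives an orbit of $L$ on pairs of distinct points whose out-neighborhoods $\Delta(i)$ have size at most $m^{3/4}$. This digraph is strongly connected by primitivity. Replace the pairs $(i,x_i)$ by marks $y^0_i$. For $s=1,\dots,m$, canonize all the objects
\[\bigl(y_i^0,\,(y_j^{s-1})_{j\in\Delta(i)}\bigr),\qquad i\in I,\]
and replace them by marks $y_i^s$. Each $y^s_i$ depends equivariantly on $(x,i)$. By induction, $y_i^sh=y^s_{i'}$ implies that $i^h=i'$ and that $x_jh=x_{j^h}$ for all $j$ within distance $s$ from $i$. So the coset of $y_i^m$ canonizes the pair $(x,i)$, and (R2) finishes the case.
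\end{enumerate}
Apart from its recursive calls, each call is efficient, and by (R3) the inputs keep polynomial length. Let $t(m)$ bound the number of calls. Cases 2, 3 and 5 give, respectively, at most
\[1+\textstyle\sum_i t(m_i),\qquad 1+b\,t(m/b)+t(b),\qquad 1+m^2\,t(\lfloor m^{3/4}\rfloor)\]
calls, where $\sum_im_i=m$. Hence $t(m)\le m^9$.\qed
\end{proof}

\section{Canonization of sets of cosets in general}\label{sec:sparse}

A set of marks may be a tiny part of an exponentially large orbit, so there is no action on it to exploit. Our plan is to derive from it an indexed family that is not $G$-invariant. Canonizing that family shrinks the group, and we repeat.

Let $G$ be $d$-narrow and $K\le G$. Let $\Omega$ be the set of cosets of $K$, with base point $\omega=K$, and let $1\le m<|\Omega|$. An \emph{$m$-detector} for $(G,K)$ is an equivariant map sending every nonempty $E\subseteq\Omega$ with $|E|\le m$ to a coset of a \emph{proper} subgroup of $G$. The number $m$ counts towards the input length, and \emph{few} means $(md)^{O(1)}$.

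\subsection{Detecting asymmetry by counting}

Let $\mathcal L$ be a set of subgroups of $G$ closed under conjugation. Its \emph{cells} are the pairs $(L,O)$, where $L\in\mathcal L$ and $O$ is an orbit of $L$ on $\Omega$. We call $\mathcal L$ a \emph{frame} if it has few cells and the indicator functions of their orbits span a complex space of dimension greater than $m$.

The dimension condition holds whenever some orbit $O$ has fewer than $|\Omega|/m$ points, and in particular when some $L$ has more than $m$ orbits. Indeed, a minimal cover of $\Omega$ by translates of $O$ has more than $m$ members, and their indicators are independent.

Every cell is a translate of a cell $(L,\omega^L)$, and Lemma~\ref{lem:few} gives a unique representative of each $L$-orbit. So, given subgroups whose conjugates form $\mathcal L$, we can list the cells in time polynomial in their number. By stopping early, we can also test whether a subgroup with few conjugates has more than a given number of orbits.

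\begin{lemma}\label{lem:frame}
A frame yields an efficient $m$-detector.
\end{lemma}
\begin{proof}
Color each pair of cells $(L,O),(L',O')$ by $|E\cap O\cap O'|$. This matrix has rank at most $|E|\le m$. If it were $G$-invariant, averaging over $G$ would show that its entries equal $|O\cap O'|\cdot|E|/|\Omega|$. That is a positive multiple of the Gram matrix of the indicators, whose rank exceeds $m$. So the coloring is not invariant, and canonizing it by Theorem~\ref{thm:dense} gives a coset of a proper subgroup.\qed
\end{proof}

\begin{lemma}\label{lem:induce}
Let $G_1\le G$ have few cosets, let $K\cap G_1\le K_1\le G_1$, and let $[G_1:K_1]>m$. An efficient $m$-detector $\mu$ for $(G_1,K_1)$ yields one for $(G,K)$.
\end{lemma}
\begin{proof}
For $g\in G$ put $E_g=\{K_1h:h\in G_1,\ Khg\in E\}$. This set has at most $m$ elements and can be computed using a transversal of $K\cap G_1$ in $K$. Assign to the coset $G_1g$ the mark $(1,\mu(E_g)g)$ if $E_g\ne\emptyset$, and $(0,G_1g)$ otherwise. As $\mu$ is equivariant, this family is well defined and equivariant in $E$. Some $E_g$ is nonempty, and then the stabilizer of $G_1g$ does not fix the assigned mark. So the family is not invariant, and Theorem~\ref{thm:dense} applies as before.\qed
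\end{proof}

\subsection{Computing frames for simple groups and for products}

We write $\binom{k}{\le u}=\sum_{j\le u}\binom kj$, and use the elementary bounds
\begin{equation}\label{eq:binom}
\binom{k}{\le u+v}\le\binom{k}{\le u}\binom{k}{\le v},\qquad \binom{3s}{\le u}\le\binom{s}{\le u}^3.
\end{equation}

\begin{lemma}\label{lem:simple}
If $G\le\Sym(d)$ is nonabelian simple, then one can efficiently find a subgroup whose conjugates form a frame.
\end{lemma}
\begin{proof}
If $|G|\le d^{c_1}$ for a large constant $c_1$, take the trivial subgroup. Otherwise, by Proposition~\ref{prop:tools}(b), $G$ is an explicit alternating or classical group. Its degree or dimension exceeds any constant that we need.

\emph{Alternating groups.} Let $G=\Alt(b)$, and let $u$ be least with $\binom{\lfloor b/2\rfloor}{u}>m$. If $u$ exists and $2u+6\le b/4$, put $t=2u+6$. Otherwise $m\ge2^{\lfloor b/8\rfloor-3}$, and we put $t=b$. In both cases, using~\eqref{eq:binom}, there are few sets $J\subseteq[b]$ with $|J|\le t$.

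Suppose that some $G_{([j])}$ with $j\le t$ has more than $m$ orbits. The first such group has at most $bm$ orbits, and we take it. This always happens if $t=b$.

Otherwise we take $G_{([t])}$. Let $\mathcal W_j$ be the span of the functions on $\Omega$ invariant under some $G_{(J)}$ with $|J|\le j$. Assume for a contradiction that $\dim\mathcal W_t\le m$. By Young's rule, each irreducible submodule of $\mathcal W_t$ is the restriction of a Specht module whose partition has first row $b-j$, for some $j\le t$. This module has a nonzero vector fixed by $G_{([j])}$. Counting the standard tableaux with $1,\dots,j$ in the first row shows that its dimension is at least $\binom{b-j}{j}$. For $u\le j\le b/4$ this exceeds $m$. Hence $\mathcal W_t=\mathcal W_u$.

Products of two functions from $\mathcal W_u$ lie in $\mathcal W_{2u}$, so $\mathcal W_u$ is an algebra. It therefore consists of the functions constant on the blocks of an invariant partition with at most $m$ blocks. Let $\hat K$ be the stabilizer of the block of $\omega$. For $|J|\le t$ the orbit $\omega^{G_{(J)}}$ is a union of blocks, so
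\begin{equation}\label{eq:hat}\hat K\subseteq KG_{(J)}.\end{equation}
For large $b$ and $u\le b/8$, a subgroup of $\Alt(b)$ of index below $\binom bu$ contains $G_{(J_0)}$ for some $J_0$ with $|J_0|<u$~\cite[Theorem~5.2A]{DM}. This applies to $\hat K$. Using~\eqref{eq:hat} for $J_0$ together with six more points, we see that $K_{(J_0)}$ is $6$-transitive outside $J_0$. So $G_{(J_0)}\le K$. Now~\eqref{eq:hat} for $J_0$ gives $\hat K=K$, contradicting $[G:K]>m$.

\emph{Classical groups.} Let $V=\F_q^r$ be the natural module. Replace $G$ by the corresponding group $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\mathrm O(V)'$, and $K$ by its preimage. Put $L_0=G$, except that for symplectic groups with $q$ even we put $L_0=\mathrm O^+(V)'$, a subgroup of index at most $2|V|$. Consider decompositions $V=U\oplus U'$, required to be orthogonal if there is a form. Let $L(U)$ be the group of the same kind as $L_0$ on $U$, acting trivially on $U'$.

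We claim that, if $\dim U$ is large and $R$ is a proper subgroup of $L(U)$, then some tuple $\tau$ of at most four elements of $U\cup U^*$ satisfies
\begin{equation}\label{eq:tau}|\tau^R|\le|U|^{-1/4}\,|\tau^{L(U)}|.\end{equation}
Put $Q=|U|$, and let $o(1)$ refer to $\dim U\to\infty$, uniformly in $q$. By Witt's theorem, a tuple of $j\le4$ independent vectors, or covectors, has an $L(U)$-orbit of size $Q^{j-o(1)}$. In the linear case, a nonzero vector together with a nonzero covector has an orbit of size $Q^{2-o(1)}$. We may assume that $R$ is maximal. By the theorems of Aschbacher~\cite{Asc} and Liebeck~\cite{Lie}, see also~\cite{KlL}, one of the following holds.
\begin{itemize}
\item $R$ preserves a proper nonzero subspace, a direct decomposition, a tensor decomposition, or, up to scalars, a structure over a proper subfield. Take, respectively, the smaller of the subspace and its annihilator, the union of the summands, the pure tensors, or the multiples of the subfield vectors. Each is an invariant set of size at most $Q^{1/2+o(1)}$.
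\item Modulo scalars, $R$ is alternating or symmetric of degree at most $\dim U+2$, acting on its fully deleted permutation module. Then $e_1-e_2$ has $Q^{o(1)}$ images.
\item $R$ normalizes a proper extension field $\F_q(\alpha)\subseteq\mathrm{End}(U)$. Then $(v,\alpha v)$ has at most $Q^{1+o(1)}$ images.
\item $L(U)$ is linear and $R$ preserves a nondegenerate form $\beta$ up to scalars. Then $(v,\beta(\cdot,v))$ has at most $Q^{1+o(1)}$ images.
\item $|R|\le Q^{3+o(1)}$. This covers the extraspecial normalizers and the remaining almost simple cases. Take four independent vectors.
\end{itemize}
This proves~\eqref{eq:tau}.

We now build groups $L_i=L(U_i)$, starting from $U_0=V$. Put $\delta_i=|\omega^{L_i}|/|\Omega|$. Suppose that $\delta_i\ge1/m$ and $\dim U_i\ge r/2$. Then $R=K\cap L_i$ is proper in $L_i$, and we find $\tau$ by exhaustive search. Split off from $U_i$ a summand of dimension at most $8$ so that the group $L_{i+1}$ of the complement fixes $\tau$. Then $[L_i:L_{i+1}]\le|V|^{O(1)}$. By~\eqref{eq:tau},
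\[|\omega^{L_{i+1}}|\le[(L_i)_\tau:R_\tau]=[L_i:R]\,\frac{|\tau^R|}{|\tau^{L_i}|}\le|V|^{-1/8}\,|\omega^{L_i}|.\]
Let the process stop at $L_i$. Then $|V|^{i-1}\le m^8$, so $L_i$ has few cosets. If $\delta_i<1/m$, we take $L_i$. Otherwise $8i>r/2$. Then $|G|\le|V|^r\le|V|^{16i}=(md)^{O(1)}$, and we take the trivial subgroup.\qed
\end{proof}

\begin{lemma}\label{lem:product}
Let $M\le N$ be normal in $G$, with $M$ trivial and $N$ transitive on $\Omega$. Let $N/M=F_1\times\dots\times F_k$, where $k\le d$ and $G$ permutes the factors. Assume that either
\begin{itemize}
\item[a)] the $F_i$ are isomorphic nonabelian simple groups, or
\item[b)] $N/M$ is abelian and regular on $\Omega$, and $1<|F_i|\le m$ for all $i$.
\end{itemize}
Then a frame can be found efficiently.
\end{lemma}
\begin{proof}
Absorb into $M$ the factors that act trivially, and identify subgroups of $N/M$ with their preimages. For $J\subseteq[k]$ let $F^J=\prod_{i\notin J}F_i$, and let $\Omega_J$ be its set of orbits. Put $s=\lceil k/3\rceil$. Let $u$ be least with $\binom{s}{\le u}>m$, or $u=k$ if there is no such number. By~\eqref{eq:binom}, the family $\mathcal J=\{J\subseteq[k]:|J|\le2u\}$ has few members.

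Suppose first that $|\Omega_J|>m$ for some $J\in\mathcal J$, as happens whenever $u=k$. Take $J$ minimal and $i\in J$. If $|\Omega_J|\le m^2$, the conjugates of $F^J$ form a frame. Otherwise we are in case (a). The group $F_i$ has at most $m$ orbits on $\Omega_J$. The other factors permute them transitively, so they are isomorphic $F_i$-sets, each of size above $m$. Apply Lemma~\ref{lem:simple} to one of them to get $L\le F_i$. Then $L\times F^J$ has few orbits, and few $G$-conjugates by Proposition~\ref{prop:tools}(c). These conjugates form a frame.

Now suppose that $|\Omega_J|\le m$ for all $J\in\mathcal J$. We show that $\{F^J:J\in\mathcal J\}$ is a frame. First we find disjoint sets $J_1,\dots,J_s$ of size at most $2$ with $|\Omega_{J_a}|>1$. In case (b), singletons will do.

In case (a), let $P$ be a point stabilizer in $N/M$. Let $I$ be the set of indices $i$ such that $P$ projects onto $F_i$. Indices outside $I$ serve as singletons. By Scott's lemma~\cite{Sco}, the projection of $P$ to the factors in $I$ is a product of diagonal subgroups over a partition of $I$. Suppose that $\{i\}$ is a part. Then $R=P\cap F^{I\setminus\{i\}}$ projects onto $F_i$. Since $F_i\not\le P$, we get $R\cap F_i=1$. So $R$ embeds in a product of proper subgroups of the factors outside $I$, and it cannot have $F_i$ as a composition factor. This contradiction shows that all parts have size at least $2$. A part of size $l$ contains at least $l/3$ disjoint pairs, and these pairs complete the list.

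The group $N$ is transitive on $\Omega_{J_1}\times\dots\times\Omega_{J_s}$. So the images of a uniformly random point of $\Omega$ in these sets are independent. Choose a nonzero function $f_a$ of mean zero on each $\Omega_{J_a}$. The products $\prod_{a\in A}f_a$ with $|A|\le u$ are nonzero and pairwise orthogonal. Each is invariant under some $F^J$ with $J\in\mathcal J$, and there are more than $m$ of them.\qed
\end{proof}

\subsection{Computing detectors for all groups}

\begin{lemma}\label{lem:tame}
Given a tame series from $G$ to a subgroup acting trivially on $\Omega$, one has an efficient $m$-detector for $(G,K)$.
\end{lemma}
\begin{proof}
Let $M$ be the first term with more than $m$ orbits, and let $N$ be its predecessor. If $N/M$ is thin, take the first group $N_1\cap\dots\cap N_j$ with more than $m$ orbits. It has few orbits and at most $2^s\le d$ conjugates, so these form a frame. If $M$ has at most $m^2$ orbits, then $\{M\}$ is a frame. In both cases Lemma~\ref{lem:frame} applies. Otherwise $N/M$ is a nonabelian chief factor, $[G:KN]\le m$ and $[KN:KM]>m$. Apply Lemmas~\ref{lem:product} and~\ref{lem:frame} to $(KN,KM)$, and then Lemma~\ref{lem:induce}.\qed
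\end{proof}

The remaining obstacle is a large abelian chief factor. We get past it by taking differences. This squares $m$, but Lemma~\ref{lem:linear} ensures that it happens only once.

\begin{lemma}\label{lem:detect}
There is an efficient algorithm that, given a $d$-narrow group $G$, a subgroup $K$ and $m<[G:K]$, evaluates an $m$-detector for $(G,K)$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to one chief factor.} Start with $G_1=G$, and maintain $K<G_1$ and $[G:G_1]\le m$. In a chief series of $G_1$, let $M$ be the first term with $KM\ne G_1$, and $N$ its predecessor. If $[G:KM]\le m$, replace $G_1$ by $KM$ and repeat. If $m<[G:KM]\le m^2$, the conjugates of $KM$ form a frame, and we are done.

Otherwise $K_1=KM$ has index above $m$ in $G_1$. On its cosets, $M$ is trivial and $N$ is transitive. If $W=N/M$ is nonabelian, Lemmas~\ref{lem:product}, \ref{lem:frame} and~\ref{lem:induce} finish the proof. So let $W$ be abelian. It then acts regularly.

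\emph{Step 2: reduction to a tame linear group.} Apply Lemma~\ref{lem:linear} to $G_1$ and $W$. Suppose that it returns $W=W_1\oplus\dots\oplus W_k$. If $|W_1|\le m$, we finish as above, by Lemma~\ref{lem:product}(b). Otherwise let $G_2\le G_1$ be the stabilizer of $W_1$, and let $M_2/M=W_2\oplus\dots\oplus W_k$. By Clifford's theorem, $[G_1:G_2]=k$ and $N/M_2\cong W_1$ is a chief factor of $G_2$. Replace $(G_1,K_1,M)$ by $(G_2,(K_1\cap G_2)M_2,M_2)$ and repeat this step.

Each repetition divides $\dim W$ by $k$, so $[G:G_1]\le md$ throughout. By one application of Lemma~\ref{lem:induce}, we may thus assume the following. The set $\Omega$ is an affine space over $W=N/M$, the group $G$ acts affinely, and we have a tame series from $G$ to $C_G(W)$. No choice so far has depended on $E$.

\emph{Step 3: differences.} Consider the vectors $e'-e$ with $e,e'\in E$. Suppose first that all of them have $G$-orbits of size at most $m^2$. The union $I$ of these orbits has size at most $m^4$ and depends only on the orbit of $E$. For $e\in E$, canonize $(E,e)$ by (R1): first $e$, and then $E-e\subseteq I$ by Theorem~\ref{thm:dense}. Rule (R2) now canonizes $E$. Its stabilizer is proper, since $\emptyset\ne E\ne\Omega$.

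Otherwise, canonize all pairs $(e,e')$ by Lemma~\ref{lem:few} and (R1), obtaining cosets $\lambda(e,e')$. Let $(e_0,e_0')$ be the least canonical form whose difference has more than $m^2$ images. The stabilizer of the vector $e_0'-e_0$ is $K'=NG_{(e_0,e_0')}$. It has index above $m^2$ and contains $C_G(W)$. Let $E'$ consist of the cosets $K'\lambda(e,e')$ over the pairs with canonical form $(e_0,e'_0)$. This set is nonempty, has size at most $m^2$, and is equivariant in $E$. Apply to it the $m^2$-detector for $(G,K')$ from Lemma~\ref{lem:tame}.\qed
\end{proof}

\begin{theorem}\label{thm:sets}
Sets of marks of a $d$-narrow group $G$ can be canonized efficiently.
\end{theorem}
\begin{proof}
If the set $E$ is $G$-invariant, return $G$. Otherwise take the least $(c,K)$ such that $E$ contains some, but not all, of the marks $(c,Kg)$. Apply Lemma~\ref{lem:detect} to these marks, with $m$ their number. This gives, equivariantly, a coset $Lg$ with $L<G$. By (R1) it remains to canonize $E^{g^{-1}}$ for $L$. Replace its elements by marks of $L$, using Lemma~\ref{lem:few} and (R3), and repeat. There are at most $\log_2|G|$ rounds, and the number of marks stays the same.\qed
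\end{proof}

\section{Isomorphism of $S_d$-graphs and $T$-graphs, parameterized by $d$}\label{sec:main}

Let $X$ be a chordal graph of attachment width at most $d$. Delete its vertices in rounds, each round removing all simplicial vertices of the remaining graph. Append to the color of each vertex the number of its round.

A \emph{piece} is the vertex set $Z$ of a component of the subgraph induced by the first $i$ rounds, for some $i$. Its \emph{top} consists of its vertices from its latest round. Its \emph{children} are the components left after deleting the top, and they are again pieces. The tops partition $V(X)$, so there are at most $n$ pieces. Let $\partial Z=N(Z)\setminus Z$, and let $C_Z$ be the union of $\partial Z$ and the top. Clearly $\partial Z'\subseteq C_Z$ for every child $Z'$.

\begin{lemma}\label{lem:clique}
$C_Z$ is a clique.
\end{lemma}
\begin{proof}
No vertex of $C_Z$ is deleted before a vertex of $Z$. Join two vertices of $C_Z$ by a shortest path with interior in $Z$. If the interior is nonempty, take an interior vertex from the earliest round. Both its neighbors on the path are present when it is deleted. They are therefore adjacent, and the path can be shortened.\qed
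\end{proof}

The \emph{bridge} $X_Z$ is the colored graph $X[Z\cup\partial Z]$ with all of $\partial Z$ recolored by one special color. Let $\mathcal A(X_Z)$ be the set of attachments of the vertices of $Z$ in $\partial Z$. Let $\mathcal B_Z$ be the union of the sets $\mathcal A(X_{Z'})$ over the children $Z'$. The members of $\mathcal B_Z$ are attachments in the clique $C_Z$, so at most $d$ of them have any given cardinality. Also,
\begin{equation}\label{eq:att}\mathcal A(X_Z)=\{\partial Z\}\cup\{B\cap\partial Z:B\in\mathcal B_Z\}.\end{equation}

\subsection{The complete algorithm}

For every piece, children first, we compute a canonical form $Y_Z$ of $X_Z$. We also compute the set $\Lambda_Z$ of bijections $\mathcal A(Y_Z)\to\mathcal A(X_Z)$ induced by the isomorphisms $Y_Z\to X_Z$. It is stored as a group and one bijection.

\begin{proc}\label{proc:main}\rm
Suppose that the children of $Z$ have been processed.
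\begin{enumerate}
\item Identify $\mathcal B_Z$ with $[b]$ by listing its members in order of cardinality. Let $G\le\Sym(b)$ be the $d$-narrow group of all permutations preserving cardinalities.
\item Form a multiset $\mathcal E$ of \emph{records}, on which $G$ acts through $[b]$. A vertex $v\in C_Z$ contributes its color in $X_Z$ and the set $\{B\in\mathcal B_Z:v\in B\}$. A child $Z'$ contributes $(Y_{Z'},\Lambda_{Z'})$, with $\Lambda_{Z'}$ viewed as a set of injections into $[b]$.
\item Canonize each record. A subset of $[b]$ is moved to initial segments of the orbits of $G$. The injections of a record $(Y',\Lambda')$ lie in one $G$-orbit. If $\iota$ is the least member of that orbit, use the coset $\{g:\iota g\in\Lambda'\}$.
\item Replace the records by marks, storing multiplicities in the colors. Theorem~\ref{thm:sets} gives a coset $\lambda(\mathcal E)$ and thus a canonical form $\mathcal E_0$.
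\item Build $Y_Z$ from $\mathcal E_0$, taking the records in sorted order. Make a clique with one suitably colored vertex per vertex record. Let $B_j$ be the set of its vertices whose record contains $j$. For each record $(Y',\Lambda')$, take the least $\theta\in\Lambda'$ and add a copy of $Y'$ without its special vertices. Join each vertex with attachment $A$ in $Y'$ to $B_{\theta(A)}$.
\item Let $\Lambda_Z$ consist of the bijections induced through~\eqref{eq:att} by the maps $B_j\mapsto j^g$, $g\in\lambda(\mathcal E)$.
\end{enumerate}
\end{proc}

\begin{theorem}\label{thm:main}
Colored chordal graphs of attachment width at most $d$ can be canonized in deterministic polynomial time, with an oracle for string canonization on $d^{O(1)}$ points. Their isomorphism can be tested in deterministic polynomial time, with an oracle for string isomorphism on $d^{O(1)}$ points. The polynomials do not depend on $d$, and neither $d$ nor a representation has to be given.
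\end{theorem}
\begin{proof}
We verify Procedure~\ref{proc:main} by induction. An isomorphism of bridges preserves rounds, hence tops and children. It therefore carries records to records. So isomorphic bridges yield the same $G$, the same $\mathcal E_0$ and the same $Y_Z$.

Let $g\in\lambda(\mathcal E)$. It matches the records of $\mathcal E_0$ with those of $\mathcal E$. Map the clique of $Y_Z$ to $C_Z$ along this matching, so that $B_j$ goes to the set $j^g\in\mathcal B_Z$. Suppose that $(Y',\Lambda')$ is matched with the child $Z'$. Then $\theta g\in\Lambda_{Z'}$ is induced by an isomorphism $Y'\to X_{Z'}$, which we use on the corresponding copy. A vertex joined to $B_{\theta(A)}$ then goes to a vertex with attachment $\theta(A)^g$. We obtain an isomorphism $Y_Z\to X_Z$ inducing $g$.

Any other isomorphism differs from this one by an automorphism of $X_Z$. That automorphism induces an element of $G$ fixing $\mathcal E$. So the isomorphisms induce exactly the coset $\lambda(\mathcal E)$, and step 6 is correct.

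The canonical form of $X$ is the disjoint union, in sorted order, of the graphs $Y_Z$ over the components $Z$ of $X$, with the round numbers removed. There are at most $n$ calls to Theorem~\ref{thm:sets}, each on an input of polynomial length. In each call we use as the parameter the largest orbit size of $G$, or $2$ if that is larger. This is at most $d$ and at most $\max(n,2)$.

To test isomorphism, canonize both graphs and simulate the oracle with one common table. On a query $(H,x)$, use string isomorphism to look for a stored $(H,x_0)$ with $x\in x_0^H$. If there is none, store $(H,x)$ and put $x_0=x$. Return $\{h\in H:x_0^h=x\}$. These answers agree with a canonizer, so the two outputs are equal if and only if the graphs are isomorphic.\qed
\end{proof}

\begin{corollary}\label{cor:main}
$S_d$-graphs, $T$-graphs for trees $T$ with at most $d$ leaves, and chordal graphs of asteroidal number at most $d$ can be canonized in time $2^{\polylog d}n^{O(1)}$. Their isomorphism can be tested, and their automorphism groups computed, in time $2^{O(\log^3d)}n^{O(1)}$.
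\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:width} and Theorem~\ref{thm:main} with~\cite{Bab16,Bab19,Hel}. Colors do not affect the parameters. So generators of the automorphism group are found by polynomially many isomorphism tests with individualized vertices.\qed
\end{proof}

\begin{remark}
With the string isomorphism algorithm of the preprint~\cite{HJ}, the second bound becomes $d^{O(\log d)}n^{O(1)}$. Nothing else here depends on that preprint. The exponents of our polynomials are large, and we have not tried to optimize them.
\end{remark}

\section{Conclusions}

Up to polynomial factors in $n$, isomorphism of $S_d$-graphs and of chordal graphs of leafage $d$ lies between two unparameterized problems. It is at least as hard as graph isomorphism on $d$ vertices (Proposition~\ref{prop:lower}), and at most as hard as string isomorphism on $d^{O(1)}$ points (Theorem~\ref{thm:main}). In particular, a polynomial dependence on $d$ is possible if and only if graph isomorphism is in \textbf{P}.

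We have not closed the gap between the two ends. We do not know whether an oracle for \emph{graphs} on $d^{O(1)}$ vertices suffices in Theorem~\ref{thm:main}. A positive answer would also transfer bounds that are stated only for graphs, such as the $2^{o(\log^2n)}$ bound announced by Chen and Li~\cite{CL}.

\begin{thebibliography}{99}
\bibitem{AH} D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and P.~Hlin\v{e}n\'y. Efficient isomorphism for $S_d$-graphs and $T$-graphs. arXiv:1907.01495.
\bibitem{AH2} D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and P.~Hlin\v{e}n\'y. Isomorphism testing for $T$-graphs in FPT. In \emph{WALCOM}, 2022. arXiv:2111.10910.
\bibitem{ADKT} V.~Arvind, B.~Das, J.~K\"obler, and S.~Toda. Colored hypergraph isomorphism is fixed parameter tractable. \emph{Algorithmica}, 71, 2015.
\bibitem{ANPZ} V.~Arvind, R.~Nedela, I.~Ponomarenko, and P.~Zeman. Testing isomorphism of chordal graphs of bounded leafage is fixed-parameter tractable. arXiv:2107.10689.
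\bibitem{Asc} M.~Aschbacher. On the maximal subgroups of the finite classical groups. \emph{Invent. Math.}, 76, 1984.
\bibitem{AG} M.~Aschbacher and R.~M. Guralnick. On abelian quotients of primitive groups. \emph{Proc. Amer. Math. Soc.}, 107:89--95, 1989.
\bibitem{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC}, 2016.
\bibitem{Bab19} L.~Babai. Canonical form for graphs in quasipolynomial time. In \emph{STOC}, 2019.
\bibitem{BL} L.~Babai and E.~M. Luks. Canonical labeling of graphs. In \emph{STOC}, 1983.
\bibitem{CL} M.~Chen and G.~Li. Graph isomorphism in $2^{o(\log^2n)}$ time via common extensions of local bijections. arXiv:2612.35979.
\bibitem{DM} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{FHL} M.~Furst, J.~Hopcroft, and E.~M. Luks. Polynomial-time algorithms for permutation groups. In \emph{FOCS}, 1980.
\bibitem{HJ} M.~Hajiaghayi and M.~JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399.
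\bibitem{Hel} H.~A. Helfgott. Isomorphismes de graphes en temps quasi-polynomial. \emph{Ast\'erisque}, 407, 2019.
\bibitem{Kan} W.~M. Kantor. Sylow's theorem in polynomial time. \emph{J. Comput. Syst. Sci.}, 30, 1985.
\bibitem{KL} W.~M. Kantor and E.~M. Luks. Computing in quotient groups. In \emph{STOC}, 1990.
\bibitem{KlL} P.~Kleidman and M.~Liebeck. \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge University Press, 1990.
\bibitem{Lie} M.~W. Liebeck. On the orders of maximal subgroups of the finite classical groups. \emph{Proc. London Math. Soc.}, 50, 1985.
\bibitem{Neu} D.~Neuen. Hypergraph isomorphism for groups with restricted composition factors. arXiv:2002.06997.
\bibitem{Rao} C.~R. Rao. Factorial experiments derivable from combinatorial arrangements of arrays. \emph{Suppl. J. Roy. Statist. Soc.}, 9, 1947.
\bibitem{RW} D.~K. Ray-Chaudhuri and R.~M. Wilson. On $t$-designs. \emph{Osaka J. Math.}, 12, 1975.
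\bibitem{Ron} L.~R\'onyai. Computing the structure of finite algebras. \emph{J. Symbolic Comput.}, 9, 1990.
\bibitem{SW} P.~Schweitzer and D.~Wiebking. A unifying method for the design of algorithms canonizing combinatorial objects. In \emph{STOC}, 2019. arXiv:1806.07466.
\bibitem{Sco} L.~L. Scott. Representations in characteristic $p$. \emph{Proc. Sympos. Pure Math.}, 37, 1980.
\bibitem{Wie} D.~Wiebking. Graph isomorphism in quasipolynomial time parameterized by treewidth. In \emph{ICALP}, 2020. arXiv:1911.11257.
\end{thebibliography}
\end{document}
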